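\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newcommand{\sk}[1]{\mathcal{L}_N(#1)}
\newcommand{\hb}{\mathrm{H}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Phi}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

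\title{The topological quantum field theory of theta functions without Kirby calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gelca and Hamilton that Riemann's theta functions, with the actions of the Heisenberg and modular groups, belong to exactly one topological quantum field theory. The proof uses neither Kirby's theorem nor Wall's signature formula.
\end{abstract}

\maketitle

\section{Introduction}

The theta functions that Riemann attached to a surface \cite{riemann} carry two group actions. That of the modular group goes back to Jacobi, and that of the Heisenberg group was brought to light by Weil \cite{weil}. Witten's work on Chern-Simons theory \cite{witten} suggested that both are part of a three-dimensional structure. Gelca and Uribe \cite{gu} modeled the two actions by links in a handlebody, and Gelca and Hamilton \cite[Theorem 4.8]{gh} proved that this model extends to a unique topological quantum field theory (TQFT). The closed 3-manifold invariant of that theory is the one of Murakami, Ohtsuki, and Okada \cite{moo}.

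The known constructions of the theory rest on substantial machinery. The proof in \cite{gh} uses Kirby's theorem \cite{kirby} in a version for ribbon graphs, Turaev's rule for composing surgery diagrams, and Wall's formula for the nonadditivity of the signature \cite{wall}. One can instead apply the general constructions of \cite{turaev} or \cite{bhmv}, as Andreev, Beliakova, and Blanchet explain in \cite{abb}; these also depend on Kirby's theorem. Deloup \cite{deloup1}, \cite{deloup2} made the invariants and the operators explicit by means of linking pairings and reciprocity formulas. Manoliu \cite{manoliu} built the theory from geometric quantization and Reidemeister torsion, and Galviz \cite{galviz} has recently compared her construction with the combinatorial one.

In this paper we prove the theorem of Gelca and Hamilton, in full, by elementary means. The main observation is that two surgery presentations of a manifold $M$ can be compared in a single step. Going from $S^3$ to $M$ by the first, and back to $S^3$ by reversing the second, is a surgery from $S^3$ to itself. Its linking matrix is unimodular, so its effect on linking numbers is found by completing a square. This replaces Kirby's theorem. Signatures enter only through a two-line computation of a Maslov index, which replaces Wall's formula. The one substantial theorem of topology that we quote is the existence of surgery presentations, which is already needed to formulate the result. No lemma of \cite{gh} is assumed.

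Several ingredients are borrowed. The passage from a closed invariant to a TQFT is the universal construction of Blanchet, Habegger, Masbaum, and Vogel \cite{bhmv}, and our spanning argument follows theirs. Weighted cobordisms are due to Walker \cite{walker} and Turaev \cite{turaev}. We take surgery on them, and the way of finding the weight of a mapping cylinder, from Gilmer and Masbaum \cite[\S\S 2, 4]{gm}, whose weights have the opposite sign. The cancellation of a knot against its meridian is a move of Fenn and Rourke \cite{fr}. The one-step comparison has an algebraic precedent in the gluing of two lattices into a unimodular one \cite{nikulin}; we have not seen it used to construct this TQFT.

Section \ref{sec_skein} describes the skein model for theta functions and evaluates a Gauss sum. Section \ref{sec_closed} sets up surgery on framed cobordisms and constructs the invariant of closed manifolds. The main theorem is stated and proved in Section \ref{sec_tqft}.

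\subsection*{Notation and conventions}

We fix a positive even integer $N$ and put $t:=e^{\pi i/N}$, $\zeta:=e^{-\pi i/4}$ and $\Z_N:=\Z/N\Z$. Manifolds are compact and oriented, and homeomorphisms preserve orientation. Links are tame, oriented and framed, and lie in the interior. The signature of a symmetric matrix $B$, or of the linking matrix of a link $K$, is written $\sigma(B)$ or $\sigma(K)$.

\section{Theta functions and linking numbers} \label{sec_skein}

We begin with the objects that the TQFT is required to contain.

\subsection{Skein modules}

The reduced linking number skein module $\sk{M}$ of a 3-manifold $M$ is the complex vector space spanned by the isotopy classes of links in $M$, modulo three relations. A crossing of sign $\pm1$ equals $t^{\pm1}$ times its oriented smoothing; a trivial circle may be erased; and $N$ parallel copies of a knot may be erased. The class of $L$ is its skein $\langle L\rangle$.

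We use two elementary facts, cf. \cite{przytycki}, \cite{gu}. First, $\sk{S^3}=\C$ and $\langle L\rangle=t^{L\cdot L}$. Here $L\cdot L'$ is the total linking number, and $L\cdot L$ is computed with the framing. Second, \emph{homologous links in a connected manifold have proportional skeins}. Indeed, at the cost of powers of $t$ we may change crossings and framings, and join or split components; what survives these operations is a class in the abelianized fundamental group.

For a link $K=K_1\cup\dots\cup K_k$ and $x\in\Z^k$, let $K^x$ consist of $|x_j|$ parallel copies of each $K_j$, reversed if $x_j<0$. Put
\[ \Omega(K):=N^{-k/2}\sum_{x\in\{0,\dots,N-1\}^k}K^x. \]
The skein of $\Omega(K)$ does not depend on the orientation of $K$.

Let $\hb_g\subset S^3$ be the standard handlebody of genus $g$, let $\Sigma_g$ be its boundary, and let $a=a_1\cup\dots\cup a_g$ be the zero-framed unlink formed by the cores of its handles. By \cite[Theorem 4.7]{gu}, the skeins of the links $a^\mu$, $\mu\in\Z_N^g$, are a basis of $\sk{\hb_g}$, which corresponds to the basis of theta series of level $N$. Attaching a collar to $\hb_g$ makes $\sk{\Sigma_g\times[0,1]}$ act on $\sk{\hb_g}$, and links in the collar realize the action of the finite Heisenberg group. Thus $\sk{\hb_g}$ is our space of theta functions.

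\subsection{Surgery and the action of the mapping class group}

Surgery on a link $K\subset M$ replaces a tubular neighborhood $T$ of $K$ by solid tori $\widehat T$ in which the framing longitudes bound discs. We call the result $M_K$. The cores of $\widehat T$, framed by the meridians of $K$, form the \emph{dual link} $\widehat K$. Surgery on $\widehat K$ restores $M$, and the dual of $\widehat K$ is $K$. The link $K^\circ$ of small zero-framed meridians of $K$ becomes isotopic to $\widehat K$ in $M_K$, by an isotopy supported near $\widehat T$.

\begin{theorem}[Lickorish \cite{lickorish}, Wallace \cite{wallace}; see \cite{roberts} for manifolds with boundary] \label{thm_lw}
If $M$ and $M'$ are connected 3-manifolds with the same oriented boundary, possibly empty, then $M'$ is homeomorphic to $M_K$, relative to the boundary, for some link $K\subset M$.
\end{theorem}

In particular, each homeomorphism $h$ of $\Sigma_g$ has a \emph{surgery presentation}. This is a link $K\subset\Sigma_g\times[0,1]$ for which there is a homeomorphism $(\Sigma_g\times[0,1])_K\to\Sigma_g\times[0,1]$ equal to $h$ at the bottom and to the identity at the top. Capping the cylinder with $\hb_g$ and its mirror image gives the double
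\[ D_g:=\hb_g\cup(\Sigma_g\times[0,1])\cup\overline{\hb}_g. \]
The standard surgery diagram of the cylinder identifies $D_g$ with $S^3_U$, where $U$ is the zero-framed unlink with $g$ components. Move $K$ off the surgery tori, so that it lies in $S^3\setminus U$, and put $\sigma_*(K):=\sigma(U\cup K)$. Following \cite{gh}, define an operator on theta functions by
\begin{equation} \label{eqn_F}
\mathcal F(h,n):=\zeta^{\,n+\sigma_*(K)}\,\Omega(K),\qquad n\in\Z.
\end{equation}
We do not assume that it is independent of $K$. This will come out of the proof of Theorem \ref{thm_main}.

\subsection{A Gauss sum}

The next lemma is a case of Milgram's formula \cite[Appendix 4]{mh}. We include the classical proof.

\begin{lemma} \label{lem_gauss}
If $B$ is a symmetric integer $k\times k$ matrix of determinant $\pm1$, then
\[ N^{-k/2}\sum_{x\in\Z_N^k}t^{x^TBx}=\zeta^{-\sigma(B)}. \]
\end{lemma}

\begin{proof}
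Give $\mathbb Q^k$ the form $(x,y):=x^TBy/N$. For an even lattice $\Lambda$ of full rank, with dual lattice $\Lambda^\vee$, put
\[ G(\Lambda):=|\Lambda^\vee/\Lambda|^{-1/2}\sum_{x\in\Lambda^\vee/\Lambda}e^{\pi i(x,x)}. \]
The sum in the lemma is $G(N\Z^k)$. Let $\Lambda_0\subset\Lambda$ have index $d$, so that $|\Lambda_0^\vee/\Lambda_0|=d^2|\Lambda^\vee/\Lambda|$. For $x\in\Lambda_0^\vee$, orthogonality of characters shows that $\sum_{y\in\Lambda/\Lambda_0}e^{\pi i(x+y,x+y)}$ is $d\,e^{\pi i(x,x)}$ if $x\in\Lambda^\vee$, and zero otherwise. Hence $G(\Lambda_0)=G(\Lambda)$. Choose $\Lambda_0$ with an orthogonal basis. A basis vector of square $\pm m$, with $m$ positive and even, contributes the factor $m^{-1/2}\sum_{s=0}^{m-1}e^{\pm\pi is^2/m}$, which by Gauss's evaluation is $e^{\pm\pi i/4}$.
\end{proof}

\section{Framed cobordisms and the invariant of closed manifolds} \label{sec_closed}

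\subsection{The category of framed 3-cobordisms}

For Lagrangian subspaces of a real symplectic space $(W,\omega)$, the \emph{Maslov index} $\tau(\lambda_1,\lambda_2,\lambda_3)$ is the signature of the form $(x_1+x_2,y)\mapsto\omega(x_2,y)$ on $(\lambda_1+\lambda_2)\cap\lambda_3$, where $x_j\in\lambda_j$. It is additive under direct sums. It is alternating, and so vanishes when two arguments agree. It also satisfies the cocycle identity
\[ \tau(\lambda_1,\lambda_2,\lambda_4)+\tau(\lambda_2,\lambda_3,\lambda_4)=\tau(\lambda_1,\lambda_3,\lambda_4)+\tau(\lambda_1,\lambda_2,\lambda_3); \]
see \cite[\S IV.3]{turaev}. The next two definitions are those of \cite{gh}.

\begin{definition}
An \emph{extended surface} $\bS=(\Sigma,\lambda)$ is a closed surface with a Lagrangian subgroup $\lambda\subset H_1(\Sigma,\Z)$ that is a direct sum over the components. We identify $\lambda$ with its real span. A morphism $\h=(h,n):(\Sigma,\lambda)\to(\Sigma',\lambda')$ consists of any homeomorphism $h:\Sigma\to\Sigma'$ and an integer $n$. The composition law is
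\[ (h',n')(h,n):=\bigl(h'h,\;n+n'+\tau(h'_*h_*\lambda,h'_*\lambda',\lambda'')\bigr). \]
We write $\bP$ for the empty surface, and $\bS_g:=(\Sigma_g,\lambda_g)$, where $\lambda_g$ is the kernel of $H_1(\Sigma_g)\to H_1(\hb_g)$.
\end{definition}

Suppose that $\partial M=(-\Sigma_-)\sqcup\Sigma_+$. Let $R_M$ be the space of pairs $(x,y)\in H_1(\Sigma_-,\mathbb R)\oplus H_1(\Sigma_+,\mathbb R)$ that are homologous in $M$. By Poincar\'e duality it is Lagrangian for the form $(-\omega)\oplus\omega$, where $\omega$ is the intersection form. The relation $R_M$ carries a Lagrangian $\xi$ of $\Sigma_-$ to a Lagrangian $M_*\xi$ of $\Sigma_+$, and a Lagrangian $\eta$ of $\Sigma_+$ to a Lagrangian $M^*\eta$ of $\Sigma_-$. By the Mayer-Vietoris sequence, these operations compose when manifolds are glued.

\begin{definition}
A \emph{framed 3-cobordism} $\M:(\Sigma_-,\lambda_-)\Rightarrow(\Sigma_+,\lambda_+)$ is such a manifold $M$, together with a link $L_M$ and an integer weight $n_M$. Weights add under disjoint union. If $\M':(\Sigma'_-,\lambda'_-)\Rightarrow(\Sigma'_+,\lambda'_+)$ is another one, and $\h=(h,n):(\Sigma_+,\lambda_+)\to(\Sigma'_-,\lambda'_-)$, then $\M'\circ_\h\M$ is the manifold $M\cup_hM'$ with the link $L_M\cup L_{M'}$ and the weight
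\begin{equation} \label{eqn_weight}
n_M+n_{M'}+n+\tau(h_*M_*\lambda_-,h_*\lambda_+,M'^*\lambda'_+)+\tau(h_*\lambda_+,\lambda'_-,M'^*\lambda'_+).
\end{equation}
\end{definition}

When $\h=(\id,0)$ the last term vanishes, and we write $\M'\circ\M$. As usual, the ends of a cobordism may be identified with given extended surfaces by homeomorphisms that match the Lagrangians. Equality of cobordisms means homeomorphism relative to these identifications, preserving links and weights. We write $\M[J]$ for $\M$ with a further link $J$ added, and extend this notation linearly in $J$.

The \emph{mapping cylinder} $\I_\h:\bS\Rightarrow\bS'$ of $\h=(h,n)$ is $\Sigma'\times[0,1]$ with weight $n$, its bottom being identified with $\Sigma$ by $h$. Substitution in \eqref{eqn_weight} gives
\begin{equation} \label{eqn_cyl}
\I_{\h'}\circ\I_\h=\I_{\h'\h},\qquad \M'\circ_\h\M=(\M'\circ\I_\h)\circ\M,
\end{equation}
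and shows that composing with $\I_{(\id,n)}$ merely adds $n$ to the weight. Composition commutes with disjoint union, since $\tau$ is additive. The following is standard \cite[Chapter IV]{turaev}; we prove it for completeness.

\begin{lemma} \label{lem_assoc}
The composition of framed 3-cobordisms is associative.
\end{lemma}

\begin{proof}
Let $\M$ be the middle one of three composable cobordisms. Let $\rho_\pm$ be the Lagrangians of $\Sigma_\pm$ transported from the two outer ends through the other two cobordisms. We must show that
\begin{equation} \label{eqn_assoc}
\tau(\rho_-,\lambda_-,M^*\lambda_+)+\tau(M_*\rho_-,\lambda_+,\rho_+)=\tau(M_*\lambda_-,\lambda_+,\rho_+)+\tau(\rho_-,\lambda_-,M^*\rho_+).
\end{equation}
For Lagrangians $\xi,\xi'$ of $\Sigma_-$ and $\eta,\eta'$ of $\Sigma_+$ we have
\[ \tau(\xi\oplus\eta,\xi'\oplus\eta,R_M)=-\tau(\xi,\xi',M^*\eta),\qquad \tau(\xi\oplus\eta,\xi\oplus\eta',R_M)=\tau(\eta,\eta',M_*\xi). \]
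Indeed, in each case the form defining the left side is, up to the sign shown, the pullback of the form defining the right side under a surjective projection. Put $A:=\rho_-\oplus\lambda_+$ and $C:=\lambda_-\oplus\rho_+$, and let $B$ be either $\lambda_-\oplus\lambda_+$ or $\rho_-\oplus\rho_+$. Then $\tau(A,B,C)=0$, because two arguments agree in each summand. By the cocycle identity, $\tau(A,B,R_M)+\tau(B,C,R_M)$ is the same for both choices of $B$. This is \eqref{eqn_assoc}.
\end{proof}

\subsection{Surgery on framed cobordisms}

A \emph{filling} of $\bS=(\Sigma,\lambda)$ is a framed cobordism $\X:\bP\Rightarrow\bS$. Let $K\subset X$ be a link disjoint from $L_X$, with tubular neighborhood $T$ and exterior $E$. Let $\mathbf m$ and $\mathbf l$ be the Lagrangians of $\partial T$ spanned by the meridians and by the framing longitudes. Regard $T$ and $\widehat T$ as fillings $\T$ and $\widehat\T$ of $(\partial T,\mathbf m)$, of weight zero. Regard $E$ as a cobordism $\E:(\partial T,\mathbf m)\Rightarrow\bS$, with the link and the weight of $\X$. Gluing in $\T$ creates no Maslov term, so $\X=\E\circ\T$. We define
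\[ \X_K:=\E\circ\widehat\T,\qquad\text{which has weight}\quad n_X+\tau(\mathbf l,\mathbf m,E^*\lambda). \]
A framed cobordism is \emph{spherical} if each of its components is homeomorphic to $S^3$. In such a manifold, knots in different components have linking number zero by convention.

\begin{lemma} \label{lem_surg}
Surgery on fillings has the following properties.
\begin{enumerate}
\item[(a)] $(\M\circ\X)_K=\M\circ\X_K$ for every $\M$ with source $\bS$.
\item[(b)] $(\X_K)_{K'}=\X_{K\cup K'}$ for disjoint links $K,K'\subset X$.
\item[(c)] $(\X_K)_{\widehat K}=\X$.
\item[(d)] If $\X$ is spherical, then $\X_K$ has weight $n_X-\sigma(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\M\circ\X=(\M\circ\E)\circ\T$, the exterior of $K$ in $\M\circ\X$ is $\M\circ\E$, weight included. Now replace $\T$ by $\widehat\T$ and use associativity again.

(b) Write $\X=\E\circ(\T\sqcup\T')$, where $E$ is now the exterior of $K\cup K'$. Surgery on the cores of either summand changes the weight of the disjoint union by $\tau(\mathbf l,\mathbf m,\mathbf m)=0$. So two applications of (a) give $(\X_K)_{K'}=\E\circ(\widehat\T\sqcup\widehat\T')$.

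(c) The second surgery has the same exterior as the first, with $\mathbf l$ and $\mathbf m$ exchanged. The two changes of weight therefore cancel.

(d) Let $B$ be the linking matrix of $K$. The meridians $m_j$ and longitudes $l_j$ satisfy $\omega(m_j,l_{j'})=\delta_{jj'}$ on $\partial T$. The space $E^*0$ has the basis $l_j-\sum_{j'}B_{jj'}m_{j'}$, in which the form defining $\tau(\mathbf l,\mathbf m,E^*0)$ has matrix $-B$.
\end{proof}

We need one more operation. Let $\X^\#$ be obtained from $\X$ by removing two balls that miss the link and joining the resulting spheres by a \emph{tube} $S^2\times[0,1]$, keeping the weight. This does not change the kernel of $H_1(\Sigma)\to H_1(X)$, so
\begin{equation} \label{eqn_tube}
(\M\circ\X)^\#=\M\circ\X^\#.
\end{equation}

\subsection{The invariant of closed manifolds}

For a spherical $\Sph$ with $r$ components, weight $n$ and link $L$, put
\[ z_0(\Sph):=N^{-r/2}\,\zeta^n\,t^{L\cdot L}. \]

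\begin{lemma} \label{lem_sphere}
Let $\Sph$ be spherical, and let $K$ be a link disjoint from its link $L$.
\begin{enumerate}
\item[(a)] $z_0(\Sph[\Omega(K\cup K^\circ)])=z_0(\Sph)$.
\item[(b)] If $\Sph_K$ is also spherical, then $z_0(\Sph[\Omega(K)])=z_0(\Sph_K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Adding $(K^\circ)^y$ to $L\cup K^x$ increases the self-linking number by $2x^Ty$. Summing over $y$ kills every term with $x\ne0$, and the factor $N^k$ in the remaining term cancels the normalization of $\Omega$.

(b) The linking matrix $B$ of $K$ presents $H_1(S_K,\Z)=0$, so it is unimodular. Hence there is $u\in\Z^k$ such that $L':=L\cup K^u$ has linking number zero with every component of $K$; here the parallel copies are taken in the exterior $E$ of $K$. The self-linking number of $L\cup K^{u+x}$ is then $L'\cdot L'+x^TBx$. Since $N$ is even, the corresponding power of $t$ depends only on $x$ modulo $N$. Shifting the summation index by $u$, and applying Lemma \ref{lem_gauss}, we get
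\[ z_0(\Sph[\Omega(K)])=N^{-r/2}\,\zeta^{\,n-\sigma(K)}\,t^{L'\cdot L'}. \]
By Lemma \ref{lem_surg}(d), $n-\sigma(K)$ is the weight of $\Sph_K$. The link $L'$ bounds a 2-chain in $E$, so $L'\cdot L'$ is the same in $S$ and in $S_K$. In $S_K$ the components of $K^u$ are zero-framed and bound disjoint discs that miss $L$. Thus $L'\cdot L'$ is the self-linking number of $L$ in $S_K$.
\end{proof}

Every closed framed cobordism $\M$ has the form $\Sph_K$ with $\Sph$ spherical. To see this, use Theorem \ref{thm_lw} to choose a link $D\subset M\setminus L_M$ with $\M_D$ spherical, and take $\Sph:=\M_D$ and $K:=\widehat D$. By general position, $D$ can be made to avoid a regular neighborhood of any given graph in $M$.

\begin{proposition} \label{prop_inv}
The number $z(\M):=z_0(\Sph[\Omega(K)])$, where $\M=\Sph_K$ with $\Sph$ spherical, depends only on $\M$. The invariant $z$ is multiplicative under disjoint union, is multiplied by $\zeta$ when the weight is raised by one, and respects the skein relations. Moreover,
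\begin{equation} \label{eqn_zrel}
z(\M_J)=z(\M[\Omega(J)]),\qquad z(\M^\#)=N^{1/2}z(\M).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\Sph_K=\M=\Sph'_{K'}$, and let $D\subset M$ be the dual of $K'$. Isotope $D$, in the complement of $L_M$, off the surgery tori of $K$, so that it becomes a link in $S\setminus K$. By Lemma \ref{lem_surg}(b) and (c),
\[ \Sph_{K\cup D}=\M_D=\Sph', \]
and under this identification $D^\circ$ is isotopic to $\widehat D=K'$. Parts (b) and (a) of Lemma \ref{lem_sphere} now give
\[ z_0(\Sph'[\Omega(K')])=z_0(\Sph[\Omega(K\cup D\cup D^\circ)])=z_0(\Sph[\Omega(K)]). \]
So $z$ is well defined. Explicitly, if $M$ has $r$ components,
\begin{equation} \label{eqn_moo}
z(\M)=N^{-r/2}\,\zeta^{\,n_M+\sigma(K)}\,\langle L_M\cup\Omega(K)\rangle,
\end{equation}
where a link $L$ in $S$ is evaluated as $t^{L\cdot L}$. The claims about disjoint unions and weights are now clear. Given a skein relation in $M$, choose the surgery tori to miss the links involved and the region where they differ. The relation then takes place in $S$, where it holds.

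For the first formula in \eqref{eqn_zrel}, choose the surgery tori to miss $J$. Then $\M_J=\Sph_{K\cup J}$, so both sides equal $z_0(\Sph[\Omega(K\cup J)])$. For the second, choose them to miss the two balls, and use \eqref{eqn_moo}. If the balls lie in different components, the tube lowers $r$ by one and changes no linking number. If they lie in the same component, the tube amounts to a connected sum with $S^1\times S^2$. This adds a split zero-framed unknot to $K$, which leaves $\sigma(K)$ unchanged and contributes the factor $N^{-1/2}\cdot N$.
\end{proof}

\section{The topological quantum field theory of theta functions} \label{sec_tqft}

We now state the theorem, with the axioms used in \cite{gh}.

\begin{definition}
A \emph{TQFT with anomaly} $\alpha\in\C^\times$ is a pair $(\V,Z)$ as follows. The first member is a functor from extended surfaces to complex vector spaces, with $\V(\id,1)=\alpha\cdot\id$. It comes with identifications $\V(\bP)=\C$ and $\V(\bS\sqcup\bS')=\V(\bS)\otimes\V(\bS')$ that are natural, symmetric, associative and unital. The second member assigns to each $\M:\bS_-\Rightarrow\bS_+$ a linear map $Z(\M):\V(\bS_-)\to\V(\bS_+)$, subject to four axioms.
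\begin{enumerate}
\item[(A1)] Let $f:M\to M'$ be a homeomorphism that preserves the link, the weight and the two ends, but not necessarily the Lagrangians. Then $\V(\mathbf f_+)Z(\M)=Z(\M')\V(\mathbf f_-)$, where
\[ \mathbf f_-:=\bigl(f|_{\Sigma_-},\tau(M'^*\lambda'_+,\lambda'_-,f_*\lambda_-)\bigr),\qquad \mathbf f_+:=\bigl(f|_{\Sigma_+},\tau(f_*M_*\lambda_-,\lambda'_+,f_*\lambda_+)\bigr). \]
\item[(A2)] $Z(\M\sqcup\M')=Z(\M)\otimes Z(\M')$.
\item[(A3)] $Z(\M'\circ_\h\M)=Z(\M')\V(\h)Z(\M)$.
\item[(A4)] The cylinder $\I_{(\id,n)}$ over any extended surface is sent to $\alpha^n\cdot\id$.
\end{enumerate}
An isomorphism of TQFTs is a natural isomorphism of the functors that respects the identifications and intertwines the maps $Z$.
\end{definition}

Let $\mathbf H_g$ denote the handlebody $\hb_g$, viewed as a filling of $\bS_g$, and let $\Sph^3$ denote the 3-sphere. Both have weight zero and the empty link.

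\begin{theorem}[Gelca and Hamilton \cite{gh}] \label{thm_main}
Up to isomorphism, there is exactly one TQFT $(\V,Z)$ such that:
\begin{enumerate}
\item $\V(\bS_g)=\sk{\hb_g}$, the space of theta functions, for every $g$;
\item $\V(h,n)=\mathcal F(h,n)$ for every $(h,n)\in\Aut(\bS_g)$;
\item $Z(\mathbf H_g[L])=\langle L\rangle$ for every link $L\subset\hb_g$;
\item for some $\kappa\in\C$, we have $Z(\Sph^3[L])=\kappa\langle L\rangle$ for every link $L\subset S^3$.
\end{enumerate}
These conditions force $\kappa=N^{-1/2}$ and $\alpha=e^{-\pi i/4}$.
\end{theorem}

\begin{remark}
We verify (2) for every surgery presentation of $h$. It follows that \eqref{eqn_F} is well defined and is a representation of the extended mapping class group, which is Theorem 3.3 of \cite{gh}. By (3) and (A3), a cylinder containing a link acts on theta functions by the skein of that link. In this way the theory also contains the action of the Heisenberg group.
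\end{remark}

\begin{proof}
We construct the theory, check the four conditions, and then prove uniqueness.

\subsubsection*{Construction of the TQFT}

Let $\V(\bS)$ be the free vector space on the fillings of $\bS$, modulo the common kernel of the functionals $\X\mapsto z(\Y\circ\X)$, where $\Y:\bS\Rightarrow\bP$. Write $v(\X)$ for the class of $\X$, and put
\[ Z(\M)\,v(\X):=v(\M\circ\X),\qquad \V(\h):=Z(\I_\h). \]
By Lemma \ref{lem_assoc}, $Z(\M)$ is well defined and $Z(\M'\circ\M)=Z(\M')Z(\M)$. Since $z$ is multiplicative, $v(\X)\mapsto z(\X)$ identifies $\V(\bP)$ with $\C$. In particular $Z(\X)=v(\X)$ for every filling.

By Proposition \ref{prop_inv}, Lemma \ref{lem_surg}(a) and \eqref{eqn_tube}, the vector $v(\X)$ respects the skein relations, is multiplied by $\zeta$ when the weight is raised by one, and satisfies
\begin{equation} \label{eqn_vrel}
v(\X_K)=v(\X[\Omega(K)]),\qquad v(\X^\#)=N^{1/2}v(\X).
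\end{equation}

Thus (A4) holds with $\alpha=\zeta$, and \eqref{eqn_cyl} shows that $\V$ is a functor and that (A3) holds. In the situation of (A1), the Maslov terms created in forming $\I_{\mathbf f_+}\circ\M$ and $\M'\circ\I_{\mathbf f_-}$ are
\[ \tau(f_*M_*\lambda_-,f_*\lambda_+,\lambda'_+)\quad\text{and}\quad\tau(f_*\lambda_-,\lambda'_-,M'^*\lambda'_+). \]
They cancel the weights of $\mathbf f_+$ and $\mathbf f_-$ respectively. So both composites have weight $n_M$, and $f$ identifies them. This proves (A1).

Next, suppose that $\Sigma$ has components $\Sigma^1,\dots,\Sigma^r$, with $r\geq1$. Choose connected 3-manifolds $P_j$ with $\partial P_j=\Sigma^j$, and let $P$ be their disjoint union. We claim that
\begin{equation} \label{eqn_span}
\text{$\V(\bS)$ is spanned by the fillings whose underlying manifold is $P$.}
\end{equation}
Let $\X$ be any filling. By the second relation in \eqref{eqn_vrel}, we may join its components by tubes and assume that it is connected. By Theorem \ref{thm_lw}, $X$ is then obtained by surgery from $Q:=P_1\#\cdots\#P_r$, and we may move $L_X$ off the surgery tori. By the first relation, $v(\X)$ is a linear combination of fillings with underlying manifold $Q$. Every link in $Q$ is homologous to one that misses the $r-1$ connecting tubes, and the two have proportional skeins. Removing these tubes by the second relation proves the claim.

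Now consider the map
\[ \V(\bS)\otimes\V(\bS')\to\V(\bS\sqcup\bS'),\qquad v(\X)\otimes v(\X')\mapsto v(\X\sqcup\X'). \]
It is well defined because, when one filling is fixed, it is the map $Z$ of a cobordism, namely the union of that filling with a cylinder. It is onto by \eqref{eqn_span}. It is injective because the functionals $Z(\Y)\otimes Z(\Y')$ separate the points of its domain and, $z$ being multiplicative, are the pullbacks of the functionals $Z(\Y\sqcup\Y')$. Naturality, symmetry, associativity, unitality and (A2) all follow from the corresponding properties of disjoint union. Hence $(\V,Z)$ is a TQFT with anomaly $\zeta$.

\subsubsection*{Identification with theta functions}

Condition (4) holds with $\kappa=N^{-1/2}$, by the definition of $z$. The map
\[ \sk{\hb_g}\to\V(\bS_g),\qquad\langle L\rangle\mapsto v(\mathbf H_g[L]) \]
is onto by \eqref{eqn_span}. Let $\Y_g:\bS_g\Rightarrow\bP$ be the exterior of $\hb_g$ in $S^3$, with weight zero. Since $(\hb_g)_*0=\lambda_g$, gluing onto $\mathbf H_g$ creates no Maslov term, and so $\Y_g\circ\mathbf H_g=\Sph^3$. Let $b\subset Y_g$ be the link formed by zero-framed meridians of the $g$ handles. Then
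\[ z(\Y_g[b^\nu]\circ\mathbf H_g[a^\mu])=N^{-1/2}\,t^{2\mu^T\nu},\qquad\mu,\nu\in\Z_N^g. \]
This is a multiple of the discrete Fourier matrix, hence invertible. Our map is therefore an isomorphism, and we use it to identify the two spaces. This gives (1) and (3).

For (2), let $K$ be any surgery presentation of $h$. Let $\X$ be $\mathbf H_g[L]$ with a collar attached, so that $K\subset X$. Then
\[ \X_K=\I_{(h,w)}\circ\mathbf H_g[L], \]
where $w$ is the weight of $\X_K$. To find $w$, cap off with the mirror handlebody $\overline{\mathbf H}_g:\bS_g\Rightarrow\bP$ of weight zero. This creates no Maslov term either. So $\overline{\mathbf H}_g\circ\X$ is the double $D_g$ with weight zero, which by Lemma \ref{lem_surg}(d) is $\Sph^3_U$, if we disregard $L$. By Lemma \ref{lem_surg}(a) and (b), $w$ is the weight of $\Sph^3_{U\cup K}$, that is, $w=-\sigma_*(K)$. Using \eqref{eqn_vrel}, we obtain
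\[ \V(h,n)\langle L\rangle=\zeta^{\,n-w}\,v(\X_K)=\zeta^{\,n+\sigma_*(K)}\,\Omega(K)\langle L\rangle=\mathcal F(h,n)\langle L\rangle. \]

\subsubsection*{Uniqueness}

Let $(\V',Z')$ be another TQFT satisfying (1)--(4), with constant $\kappa'$. Its anomaly is $\zeta$, by (2) applied to $(\id,1)$. By (A1), $Z'$ takes the same value on equal cobordisms, and by (A3) and (A4) we have $\V'(\h)=Z'(\I_\h)$.

By (3) and (4), $Z'(\Y_g)$ sends the skein of a link in $\hb_g$ to $\kappa'$ times its value in $S^3$. Hence $Z'(\Y_g)=(\kappa'/\kappa)Z(\Y_g)$. Any closed connected $\M$ can be written as $\Y_g\circ_\h\mathbf H_g[L]$: take a Heegaard splitting, push the link into the first handlebody, and adjust the weight of $\h$. So (2) and (3) give
\begin{equation} \label{eqn_ratio}
Z'(\M)=Z'(\Y_g)\,\mathcal F(\h)\langle L\rangle=(\kappa'/\kappa)\,Z(\M).
\end{equation}

To find the ratio, view $S^2\times[0,1]$, with weight zero, as a cobordism from $\bP$ to $\bS_0\sqcup\bS_0$ and as one in the opposite direction. Since $\V'(\bS_0)=\C$, these are sent to scalars $c$ and $c'$. Glued along one sphere they form a cylinder, so $cc'=1$. Glued along both they form $S^2\times S^1$, and there are no Maslov terms because $H_1(S^2)=0$. Hence $Z'(S^2\times S^1)=1$. The same holds for $Z$, so $\kappa'=\kappa$ by \eqref{eqn_ratio}. With (A2), and (A4) for the empty manifold, it follows that $Z'=z$ on all closed framed cobordisms.

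Every extended surface $\bS$ is isomorphic to a disjoint union of standard ones. By (1), (3) and (A2), the vectors $Z'(\X)$ of fillings therefore span $\V'(\bS)$, and this space has the same finite dimension as $\V(\bS)$. If $\sum c_jZ'(\X_j)=0$, then applying $Z'(\Y)$ gives $\sum c_jz(\Y\circ\X_j)=0$ for every $\Y:\bS\Rightarrow\bP$. Consequently
\[ \V'(\bS)\to\V(\bS),\qquad Z'(\X)\mapsto v(\X) \]
is a well-defined surjection, and hence an isomorphism. It intertwines $Z'(\M)$ and $Z(\M)$ by (A3), so in particular it is natural. It respects tensor products by (A2), and it is the identity on $\C$ and on each $\sk{\hb_g}$. The two TQFTs are therefore isomorphic.
\end{proof}

\begin{remark}
It is natural to ask whether Kirby's theorem can be avoided in the same way for other gauge groups. The comparison in Proposition \ref{prop_inv} needs only the two identities of Lemma \ref{lem_sphere}. Our proof of the second one, however, uses the fact that the value of a link is the exponential of a quadratic form in its multiplicities, and we know of no equally direct proof in the non-abelian case.
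\end{remark}

\end{document}
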